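\documentclass[preprint,12pt]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lead}{lead}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fF}{\mathfrak{F}}
\DeclarePairedDelimiter\abs{|}{|}
\DeclarePairedDelimiter\norm{\|}{\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{nclaim}{Claim}
\theoremstyle{definition}
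\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{frontmatter}
\title{Induced arithmetic removal for partition-regular patterns of arbitrary complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tidor and Zhao proved an induced arithmetic removal lemma over prime fields which eliminates the generic instances of any family of patterns. Gladkova showed that all instances can be eliminated when the patterns are partition-regular and have complexity 1, and conjectured that the assumption on complexity is unnecessary. This paper proves the conjecture, for infinite families as well as finite ones and over every finite field. For arbitrary patterns, we eliminate every instance whose vanishing forms make up a partition-regular system, which is best possible, and we determine exactly which families admit complete removal. The argument includes a short proof of the theorem of Tidor and Zhao that extends it to fields of non-prime order. In complexity 1, the bound for complete removal is reduced from a double tower to a single tower.
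\end{abstract}
\end{frontmatter}

\section{Introduction}

According to the induced removal lemma of Alon, Fischer, Krivelevich and Szegedy \cite{AFKS}, a graph with few induced copies of a fixed graph is close to one with none. Its arithmetic counterparts \cite{BGS,BFHHL,FTZ,TiZ,Gla} concern coloured linear configurations in a vector space over a finite field. These results are complicated by degenerate configurations, some of which survive every recolouring. The purpose of this paper is to determine which ones can be removed.

Throughout, $\F=\F_q$ is a fixed finite field of characteristic $p$, the number of colours $r$ is fixed, and $V$ and $Y$ denote finite-dimensional vector spaces over $\F$. We describe patterns as in \cite{Gla}.

\begin{definition}[Arithmetic patterns]
A \emph{pattern} is a pair $\cH=(\cL,\cX)$, where $\cL=(L_1,\dots,L_m)$ is a system of non-zero linear forms over $\F$ in $\ell$ variables and $\cX\subseteq[r]^m$. An \emph{instance} of $\cH$ under a colouring $\phi:V\to[r]$ is a tuple $\underline{x}\in V^\ell$ with
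\[
\big(\phi(L_1(\underline{x})),\dots,\phi(L_m(\underline{x}))\big)\in\cX .
\]
It is \emph{generic} if $x_1,\dots,x_\ell$ are linearly independent. The \emph{density} $\Lambda_\cH(\phi)$ is the proportion of tuples in $V^\ell$ that are instances.
\end{definition}

Given a family $\fF$ of patterns, call $\phi$ \emph{$\fF$-free} if no member of $\fF$ has an instance under $\phi$, and \emph{$(\fF,\delta)$-sparse} if $\Lambda_\cH(\phi)\le\delta$ for all $\cH\in\fF$. Two colourings of $V$ are \emph{$\epsilon$-close} if they differ in at most $\epsilon\abs{V}$ places.

\begin{definition}[Complete removal]
A family $\fF$ \emph{admits complete removal} if for every $\epsilon>0$ there are a finite $\fF_0\subseteq\fF$ and a $\delta>0$ such that, for every $V$, each $(\fF_0,\delta)$-sparse colouring of $V$ is $\epsilon$-close to an $\fF$-free colouring.
\end{definition}

Bhattacharyya, Fischer, H.~Hatami, P.~Hatami and Lovett \cite{BFHHL} obtained complete removal for translation-invariant patterns of bounded complexity over prime fields. Bhattacharyya and Bhowmick \cite{BB} extended the resulting theorem on testing locally characterised affine-invariant properties to all finite fields. Without translation invariance, complete removal can fail \cite[Non-example 1.3]{FTZ}, and the known general results leave some instances behind. Fox, Tidor and Zhao \cite{FTZ} remove the instances that avoid the origin, for patterns of complexity 1 over any finite field. Tidor and Zhao \cite[Theorem 2.4]{TiZ} allow arbitrary families, but require $q$ to be prime and remove only the generic instances.

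Gladkova \cite{Gla} identified the following condition as the relevant one.

\begin{definition}[Partition regularity]
A system $(L_j)_{j\in J}$ of linear forms is \emph{partition-regular} if for every $k$ there is an $n$ such that, under any $k$-colouring of $\F^n\setminus\{0\}$, there is a tuple $\underline{x}$ for which the points $L_j(\underline{x})$, $j\in J$, are non-zero and share a colour. This includes the empty system. A pattern is partition-regular if its system of forms is.
\end{definition}

The main theorem of \cite{Gla} states that partition-regular patterns of complexity 1 over a prime field admit complete removal. It is conjectured in \cite[Section 6]{Gla} that the same is true in higher complexity. Our first result confirms this, with no restriction on the field or on the size of the family.

\begin{theorem}[Induced removal for partition-regular patterns]\label{thm:main}
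Over any finite field, every family of partition-regular patterns admits complete removal.
\end{theorem}

\begin{example}
For $p\ge5$, the system $(y,x,x+y,x+2y,x+3y)$ describes a 4-term progression together with its common difference. It is partition-regular by Lemma \ref{lem:rado}, but it is neither translation-invariant nor of complexity 1. Over $\F_2$, the same lemma shows that every system of non-zero forms is partition-regular, so that \emph{every} family admits complete removal.
\end{example}

Theorem \ref{thm:main} is a special case of a result about arbitrary patterns. Call a tuple $\underline{x}$ \emph{exceptional} for $\cL$ if the subsystem $(L_j: L_j(\underline{x})=0)$ is not partition-regular.

\begin{theorem}[Removal of all non-exceptional instances]\label{thm:general}
Let $\fF$ be any family of patterns over $\F$, and let $0<\epsilon\le1$. There are a finite $\fF_0\subseteq\fF$ and a $\delta>0$ such that every $(\fF_0,\delta)$-sparse colouring is $\epsilon$-close to one under which all instances of all members of $\fF$ are exceptional.

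If $\fF$ is finite and consists of patterns of complexity 1 in at most $\ell$ variables, one may take $\fF_0=\fF$ and $\delta=\min\big(\delta_{FTZ}(\epsilon/2,\fF),(\epsilon/2)^\ell\big)$, where $\delta_{FTZ}$ is the constant of Fox, Tidor and Zhao in Theorem \ref{thm:ftz}.
\end{theorem}

In particular, all instances avoiding the origin can be removed, whatever the complexity. The set of exceptions cannot be reduced for any system $\cL$ if $\cX$ is allowed to be arbitrary (Proposition \ref{prop:sharp}). In complexity 1, the bound on $1/\delta$ is a single tower, whereas \cite{Gla} gives a tower whose height is itself a tower.

Complete removal can also hold without partition regularity. For instance, the next corollary applies to rainbow solutions of $x+y+z=0$ over $\F_5$.

\begin{corollary}
Let $\cL$ parametrise the solutions of $a_1z_1+\dots+a_mz_m=0$, where $m\ge2$ and all $a_j\ne0$. If $\cX$ contains no constant tuple, then $(\cL,\cX)$ admits complete removal.
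\end{corollary}
\begin{proof}
Every proper subsystem of $\cL$ is linearly independent, and hence partition-regular. So all the forms vanish at an exceptional tuple, which is therefore not an instance under any colouring. Now apply Theorem \ref{thm:general}.
\end{proof}

In fact, there is an exact criterion. For $w\in\F^M\setminus\{0\}$, let $\lead(w)\in\F^\times$ be the first non-zero coordinate of $w$. Given $\psi:V\setminus\{0\}\to[r]$ and $\kappa:\F^\times\to[r]$, colour the non-zero points of $V\times\F^M$ by
\[
[\psi,\kappa]_M(x,w)=\begin{cases}\psi(x)&\text{if }x\ne0,\\ \kappa(\lead(w))&\text{if }x=0.\end{cases}
\]
Call the pair $(\psi,\kappa)$ \emph{stably $\fF$-free} if, for every $M$, no member of $\fF$ has a generic instance under $[\psi,\kappa]_M$. This makes sense because generic instances avoid the origin.

\begin{theorem}[Characterisation of complete removal]\label{thm:criterion}
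A family $\fF$ admits complete removal if and only if, for every $V$ and every stably $\fF$-free pair $(\psi,\kappa)$ on $V$, some choice of $\psi(0)$ makes $\psi$ an $\fF$-free colouring of $V$.

If the patterns have at most $\ell$ variables, it is enough to consider $\dim V\le r\ell$ and $M=\ell$. In particular, it is decidable whether a finite family admits complete removal.
\end{theorem}

We deduce these results from the removal of generic instances. For prime $q$ the following statement is the theorem of Tidor and Zhao \cite{TiZ}. We give a different proof, which works over every finite field.

\begin{theorem}[Removal of generic instances]\label{thm:generic}
Let $\fF$ be any family of patterns over $\F$, in which the zero form is also permitted, and let $\epsilon>0$. There are a finite $\fF_0\subseteq\fF$ and a $\delta>0$ such that every $(\fF_0,\delta)$-sparse colouring is $\epsilon$-close to one under which no member of $\fF$ has a generic instance.
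\end{theorem}

Section \ref{sec:overview} explains the strategy and its relation to earlier work. Theorem \ref{thm:generic} is proved in Section \ref{sec:generic}, and the other theorems in Section \ref{sec:transfer}. A reader interested only in prime fields may skip Section \ref{sec:generic} and quote \cite{TiZ} instead.

\section{Preliminaries}

We collect here the results that will be quoted. Write $e(t)=\exp(2\pi it)$. For a function $f:V\to\mathbb{C}$, put $\Delta_hf(x)=f(x+h)\overline{f(x)}$. The Gowers norms are given by
\[
\norm{f}_{U^s}^{2^s}=\E_{x,h_1,\dots,h_s\in V}\Delta_{h_1}\cdots\Delta_{h_s}f(x),
\]
and they satisfy $\abs{\E f}=\norm{f}_{U^1}\le\norm{f}_{U^s}$. A system $\cL$ has \emph{complexity 1} if, for functions $f_j:V\to[-1,1]$, the average $\E_{\underline{x}}\prod_jf_j(L_j(\underline{x}))$ tends to zero with $\min_j\norm{f_j}_{U^2}$, uniformly in $V$. The next theorem is needed only for the bound in Theorem \ref{thm:general}.

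\begin{theorem}[{Fox, Tidor and Zhao \cite[Theorem 1.14]{FTZ}}]\label{thm:ftz}
Let $\fF$ be a finite family of patterns of complexity 1, and let $\epsilon>0$. There is a $\delta=\delta_{FTZ}(\epsilon,\fF)>0$, with tower-type dependence of $1/\delta$ on $1/\epsilon$, such that every $(\fF,\delta)$-sparse colouring is $\epsilon$-close to one with no instance of a member of $\fF$ at which all the forms are non-zero.
\end{theorem}

\begin{definition}[Polynomials]
Write $D_hP(x)=P(x+h)-P(x)$. A \emph{polynomial of degree at most $s$} on $V$ is a map $P:V\to\mathbb{R}/\Z$ such that $P(0)=0$ and $D_{h_1}\cdots D_{h_{s+1}}P=0$ for all $h_1,\dots,h_{s+1}\in V$.
\end{definition}

These are the non-classical polynomials of Tao and Ziegler, normalised to vanish at the origin. They take values in the finite group $p^{-s}\Z/\Z$ \cite[Lemma 1.7(vi)]{TZ}. Polynomials and Gowers norms depend only on the additive group of $V$, so the following theorem applies over any finite field.

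\begin{theorem}[{Inverse theorems \cite[Theorems 1.11 and 1.20]{TZ}}]\label{thm:inverse}
For all $s\ge1$ and $\eta>0$ there are $c>0$ and $K$ such that the following hold for every $V$.
\begin{enumerate}[label=(\roman*)]
\item If $f:V\to\mathbb{C}$ satisfies $\abs{f}\le1$ and $\norm{f}_{U^s}\ge\eta$, then $\abs{\E f\,e(-P)}\ge c$ for some polynomial $P$ of degree at most $s-1$.
\item If $P$ has degree at most $s$ and $\norm{e(P)}_{U^s}\ge\eta$, then $P$ is a function of $K$ polynomials of degree at most $s-1$.
\end{enumerate}
\end{theorem}

Our counting lemma is the usual generalised von Neumann inequality. Its proof is recalled in the appendix.

\begin{lemma}[Counting lemma]\label{lem:counting}
Let $y_1,\dots,y_m\in Y$ be non-zero and pairwise non-proportional, and let $f_1,\dots,f_m:V\to\mathbb{C}$ be bounded by $1$. Then
\[
\Big|\E_{A\in\Hom(Y,V)}\prod_{j=1}^mf_j(Ay_j)\Big|\le\min_j\norm{f_j}_{U^m}.
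\]
\end{lemma}

We also use two results from Ramsey theory.

\begin{theorem}[Ramsey's theorem for vector spaces \cite{GLR}]\label{thm:glr}
For all $k$ and $M$ there is an $M'$ such that any $k$-colouring of the one-dimensional subspaces of $\F^{M'}$ is constant on those contained in some $M$-dimensional subspace.
\end{theorem}

\begin{theorem}[{Multidimensional density Hales--Jewett theorem \cite{FK}, \cite[Theorem 1.6]{Pol}}]\label{thm:dhj}
Fix a finite alphabet $\Sigma$, an integer $M$ and $\gamma>0$. If $N$ is large enough, every subset of $\Sigma^N$ of density at least $\gamma$ contains an $M$-dimensional combinatorial subspace. That is, for some disjoint non-empty $J_1,\dots,J_M\subseteq[N]$, it contains all words that are constant on each $J_i$ and agree with a fixed word elsewhere.
\end{theorem}

Finally, fix a non-principal ultrafilter $\omega$ on $\mathbb{N}$. A statement holds for \emph{almost all} $n$ if the set of $n$ satisfying it belongs to $\omega$. The ultraproduct of finite non-empty sets $X_n$ carries the Loeb probability measure, which we always denote by $\mu$. We need three of its standard properties (see \cite{ES}).
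\begin{enumerate}[label=(L\arabic*)]
\item If $f_n:X_n\to\mathbb{C}$ are uniformly bounded, then $f=\lim_\omega f_n$ is measurable and $\int f\,d\mu=\lim_\omega\E f_n$.
\item Every measurable function with values in $[-1,1]$ agrees almost everywhere with such a limit of $[-1,1]$-valued functions.
\item The limit of maps $X_n\to X_n'$ that send uniform measure to uniform measure is measure-preserving.
\end{enumerate}

\section{Overview of the argument}\label{sec:overview}

The proof in \cite{Gla} regularises the colouring once more inside the zero coset of a regularity partition, and then shifts each instance by a monochromatic solution found there. As explained in \cite[Section 6]{Gla}, in higher complexity the new polynomials would need high rank relative to the old ones, which makes the choice of parameters circular. We keep the idea of shifting by a monochromatic solution, but look for that solution outside $V$.

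Define the \emph{blow-up} $\phi^{(N)}:V\times\F^N\to[r]$ by $\phi^{(N)}(x,w)=\phi(x)$. It has exactly the same pattern densities as $\phi$, so $N$ may be taken as large as we please at no cost in $\delta$. The recolouring is then found in three steps.

\begin{enumerate}
\item Remove the generic instances from $\phi^{(N)}$, obtaining a colouring $G$.
\item Use the density Hales--Jewett theorem to find a linear map $T_0:V\to\F^N$ and a subspace $W$ of large dimension such that, for $x\ne0$, the colour $G(x,T_0x+w)$ is the same for all $w\in W$. Call this colour $\psi(x)$. Since a density theorem is being used, we can require $\psi$ to be close to $\phi$.
\item Shrink $W$ until $G(0,w)$ depends only on $\lead(w)$, and let $\psi(0)$ be the colour attached to $\lead(w)=1$.
\end{enumerate}

\noindent A non-exceptional instance under $\psi$ can now be perturbed in the direction of $W$ to give a generic instance under $G$, and there are none of those. Colourings that depend only on $\lead(w)$ play a related role in the patching arguments of \cite{FTZ,TiZ}.

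For Step 1 we take a sequence of colourings $\phi_n:V_n\to[r]$. We show that $\phi_n$ is close to $\phi_k\circ A$ for a positive proportion of linear maps $A:V_n\to V_k$, where $n$ is large and $k$ is much larger. This follows the approach to hereditary properties of graphs and hypergraphs through limit objects, due to Lov\'asz and Szegedy \cite{LS} and to Austin and Tao \cite{AT}.

The maps $A$ are chosen to preserve the values of finitely many polynomials. The existence of such maps is closely related to the universality theorem of Kazhdan and Ziegler \cite{KZ} and to the restriction theorem of Blatter, Draisma and Rupniewski \cite{BDR}. We also need the points $Ay$ to be well spread out. To arrange this, we regularise from the top degree downwards, as in \cite{GT,KL,TZ}, but we permit auxiliary polynomials in several vector variables, and we record the relations of low rank instead of eliminating them. No explicit description of the joint distribution of the polynomials is then needed, which is why the field can be arbitrary.

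\section{Linear systems and partition regularity}

The first two lemmas are known forms of Rado's theorem over finite fields (compare \cite{BDH,FTZ}). We include the short proofs. Both use the fact that any $M$-dimensional subspace of $\F^{M'}$ is the image of an injective linear map $\beta:\F^M\to\F^{M'}$ with
\begin{equation}\label{eq:echelon}
\lead(\beta w)=\lead(w)\qquad\text{for all }w\ne0.
\end{equation}
To see this, send the standard basis to a basis in row echelon form with leading entries $1$.

\begin{lemma}[Canonical colourings]\label{lem:canonical}
For every $M$ there is an $M'$ with the following property. If $\dim W=M'$ and $g:W\setminus\{0\}\to[r]$, then there are an injective linear map $\beta:\F^M\to W$ and a map $\kappa:\F^\times\to[r]$ such that $g(\beta w)=\kappa(\lead(w))$ for all $w\neq0$.
\end{lemma}
\begin{proof}
Identify $W$ with $\F^{M'}$. Each one-dimensional subspace has a unique point $v$ with $\lead(v)=1$. Colour the subspace by the function $c\mapsto g(cv)$ on $\F^\times$. Theorem \ref{thm:glr} gives an $M$-dimensional subspace in which this function is always the same, say $\kappa$. Parametrise it as in \eqref{eq:echelon}.
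\end{proof}

\begin{lemma}\label{lem:rado}
A system $(L_j)_{j\in J}$ in $\ell$ variables is partition-regular if and only if there are $M$ and $\underline{w}\in(\F^M)^\ell$ such that $L_j(\underline{w})\ne0$ and $\lead(L_j(\underline{w}))=1$ for all $j\in J$. In that case $w_1,\dots,w_\ell$ may be taken to be linearly independent.
\end{lemma}
\begin{proof}
If the system is partition-regular, take a monochromatic tuple for the colouring $\lead$ and rescale it. Conversely, given $\underline{w}$ and a colouring of a sufficiently large space with any fixed number of colours, Lemma \ref{lem:canonical} provides the monochromatic tuple $(\beta w_1,\dots,\beta w_\ell)$. For the last assertion, replace $w_i$ by $(w_i,e_i)\in\F^{M+\ell}$, where $e_1,\dots,e_\ell$ is the standard basis of $\F^\ell$.
\end{proof}

Applying the obstruction of \cite[Non-example 1.3]{FTZ} and \cite[Example 1.4]{Gla} to subsystems shows that Theorem \ref{thm:general} is sharp.

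\begin{prop}[Exceptional tuples are unavoidable]\label{prop:sharp}
For any system $\cL$ of $m$ non-zero forms, there is a pattern $\cH=(\cL,\cX)$ with $q-1$ colours such that
\begin{enumerate}[label=(\roman*)]
\item for each $n$, some colouring $\phi$ of $\F^n$ has $\Lambda_\cH(\phi)\le mq^{-n}$;
\item every exceptional tuple is an instance of $\cH$ under every colouring.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\cX$ consist of the tuples that are constant on some $J\subseteq[m]$ for which $(L_j)_{j\in J}$ is not partition-regular. Then (ii) is immediate. For (i), take $\phi=\lead$, with any colour at the origin. By Lemma \ref{lem:rado} and rescaling, every instance $\underline{x}$ has $L_j(\underline{x})=0$ for some $j$. Each of these $m$ events has probability $q^{-n}$.
\end{proof}

\section{Proof of Theorem \ref{thm:generic}}\label{sec:generic}

Let $(V_n)$ be a sequence of finite-dimensional spaces over $\F$, with ultraproduct $\bV$. For a fixed finite-dimensional $Y$, the space $\Hom(Y,\bV)$ of $\F$-linear maps is the ultraproduct of the spaces $\Hom(Y,V_n)$, and so carries a Loeb measure. By (L3), restriction to a subspace of $Y$ is measure-preserving, and so is evaluation at a non-zero point of $Y$.

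A \emph{limit polynomial} of degree at most $s$ on $\Hom(Y,\bV)$ is a sequence $P=(P_n)$ of polynomials of degree at most $s$ on the spaces $\Hom(Y,V_n)$. We write $P(A)$ for $P_n(A)$ when $A\in\Hom(Y,V_n)$, and for the limiting value when $A\in\Hom(Y,\bV)$. Taking $Y=\F$ gives the limit polynomials on $\bV$.

For $s\ge1$, call such a $P$ \emph{$s$-reducible} if there are limit polynomials $Q^1,\dots,Q^K$ of degree at most $s-1$ and a function $\Gamma$ with $P_n=\Gamma(Q^1_n,\dots,Q^K_n)$ for almost all $n$. This property is preserved by integer linear combinations and by linear changes of variables.

\begin{lemma}\label{lem:dichotomy}
Let $P$ be a limit polynomial of degree at most $s$ that is not $s$-reducible. Then $\int e(P+Q)\,d\mu=0$ for every limit polynomial $Q$ of degree at most $s-1$.
\end{lemma}
\begin{proof}
Otherwise there is an $\eta>0$ such that, for almost all $n$,
\[
\norm{e(P_n)}_{U^s}=\norm{e(P_n+Q_n)}_{U^s}\ge\abs{\E e(P_n+Q_n)}\ge\eta.
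\]
By Theorem \ref{thm:inverse}(ii), $P_n$ is a function $\Gamma_n$ of $K$ polynomials of degree at most $s-1$, with $K$ independent of $n$. All the values lie in $p^{-s}\Z/\Z$, so there are finitely many possibilities for $\Gamma_n$. One of them occurs for almost all $n$, and hence $P$ is $s$-reducible.
\end{proof}

The main step is the following proposition. It maps the whole of $V_n$ linearly into $\bV$ so that given polynomials are preserved and few points land in any given small set.

\begin{prop}[Well-distributed linear maps]\label{prop:embedding}
Let $B$ be a finite tuple of limit polynomials on $\bV$. For almost all $n$ there is a set $\Omega\subseteq\Hom(V_n,\bV)$ of positive measure such that
\begin{enumerate}[label=(\roman*)]
\item $B(Ay)=B(y)$ for all $A\in\Omega$ and $y\in V_n$;
\item for every measurable $E\subseteq\bV$,
\[
\sum_{y\in V_n\setminus\{0\}}\mu(Ay\in E\mid A\in\Omega)\le2\mu(E)\abs{V_n}.
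\]
\end{enumerate}
\end{prop}

To prepare for the proof, let $d\ge1$ bound the degrees of the members of $B$. We construct finite sets $\cP_d,\cP_{d-1},\dots,\cP_0$, where $\cP_s$ consists of limit polynomials of degree at most $s$ on $\Hom(\F^d,\bV)=\bV^d$. Let $\cP_d$ consist of the members of $B$, regarded as functions of the first of the $d$ variables.

Suppose that $\cP_s$ has been defined, where $s\ge1$. For each $Y$, let $M_s(Y)$ be the finite abelian group of formal $\Z/p^d\Z$-linear combinations of symbols $[P,\iota]$, where $P\in\cP_s$ and $\iota\in\Hom(\F^d,Y)$. An element $a=\sum a_{P,\iota}[P,\iota]$ defines a limit polynomial of degree at most $s$ on $\Hom(Y,\bV)$ by
\[
a(A)=\sum a_{P,\iota}P(A\iota).
\]
Let $N_s(Y)$ be the subgroup of those $a$ for which this limit polynomial is $s$-reducible. A linear map $\pi:Y\to Y'$ induces a homomorphism $\pi_*:M_s(Y)\to M_s(Y')$ by $\pi_*[P,\iota]=[P,\pi\iota]$. These homomorphisms respect composition, and
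\begin{equation}\label{eq:functor}
(\pi_*a)(A)=a(A\pi),\qquad\pi_*N_s(Y)\subseteq N_s(Y').
\end{equation}
For each of the finitely many $b\in N_s(\F^d)$, choose limit polynomials of degree at most $s-1$ witnessing that $b$ is $s$-reducible. Let $\cP_{s-1}$ be the set of all those chosen. Polynomials of degree $0$ vanish, so we may take $\cP_0=\emptyset$.

Only finitely many identities are involved in this construction. Hence there are a set $I\in\omega$ and functions $\Gamma_{s,b}$ such that
\begin{equation}\label{eq:relations}
b(C)=\Gamma_{s,b}\big((Q(C))_{Q\in\cP_{s-1}}\big)
\end{equation}
whenever $1\le s\le d$, $b\in N_s(\F^d)$, $n\in I$ and $C\in\Hom(\F^d,V_n)$.

\begin{definition}[Types]
For a linear map $A$ from $Y$ to $V_n$ or to $\bV$, put
\[
\tau_s(A)=\big(P(A\iota)\big)_{P\in\cP_s,\ \iota\in\Hom(\F^d,Y)}.
\]
The \emph{type} of $A$ is $\tau(A)=(\tau_1(A),\dots,\tau_d(A))$.
\end{definition}

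The identities \eqref{eq:relations} concern only $\F^d$, but they control the reducible elements for every $Y$. It matters that $I$ does not depend on $Y$, since we shall eventually take $Y=V_n$.

\begin{lemma}[Reducible elements]\label{lem:reducible}
Let $1\le s\le d$ and $n\in I$. If $A_0\in\Hom(Y,V_n)$ and $A\in\Hom(Y,\bV)$ satisfy $\tau_{s-1}(A)=\tau_{s-1}(A_0)$, then $a(A)=a(A_0)$ for all $a\in N_s(Y)$.
\end{lemma}
\begin{proof}
Fix a basis of $Y$, indexed by $[t]$, and let $\pi_J:Y\to Y$ be the projection onto the coordinates in $J\subseteq[t]$. Take any $k\in I$ and $C\in\Hom(Y,V_k)$. Since $C=\sum_jC\pi_{\{j\}}$, translation by $C$ is the operator $\prod_j(1+D_{C\pi_{\{j\}}})$. Therefore
\[
a(C)=\sum_{J\subseteq[t]}\Big(\Big(\prod_{j\in J}D_{C\pi_{\{j\}}}\Big)a\Big)(0).
\]
The terms with $\abs{J}>d$ vanish, because $a$ has degree at most $d$. Expanding the others gives $a(C)=\sum_{\abs{J}\le d}c_J\,a(C\pi_J)$, with integers $c_J$ that depend only on $J$, $t$ and $d$.

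For $\abs{J}\le d$, factorise $\pi_J=\iota_J\rho_J$ with $\rho_J:Y\to\F^d$ and $\iota_J:\F^d\to Y$. By \eqref{eq:functor}, the element $b_J=(\rho_J)_*a$ lies in $N_s(\F^d)$, and $a(C\pi_J)=b_J(C\iota_J)$. So \eqref{eq:relations} yields
\[
a(C)=\sum_{\abs{J}\le d}c_J\,\Gamma_{s,b_J}\big((Q(C\iota_J))_{Q\in\cP_{s-1}}\big).
\]
This expresses $a(C)$ as a function of $\tau_{s-1}(C)$, and the function is the same for every $k\in I$. The formula therefore holds for $C=A_0$ and, on passing to the limit, for $C=A$.
\end{proof}

\begin{lemma}[Relative equidistribution]\label{lem:equi}
Let $Y_0\leqslant Y$. There is a $c=c(Y,Y_0)>0$ such that, for all $n\in I$, all $A_0\in\Hom(Y,V_n)$ and all measurable $E\subseteq\Hom(Y_0,\bV)$,
\[
\mu\big\{A\in\Hom(Y,\bV):\tau(A)=\tau(A_0),\ A|_{Y_0}\in E\big\}
=c\,\mu\big\{A'\in E:\tau(A')=\tau(A_0|_{Y_0})\big\}.
\]
\end{lemma}
\begin{proof}
Write $Y=Y_0\oplus U$, and let $\pi:Y\to Y$ be the projection onto $Y_0$ along $U$. Let $h(A)$ be the indicator of the event that $A|_{Y_0}\in E$ and $\tau(A|_{Y_0})=\tau(A_0|_{Y_0})$. For $1\le s\le d$, let $K_s$ be the kernel of $\pi_*$ on $M_s(Y)$.

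\begin{nclaim}
If $a\in K_s\setminus N_s(Y)$ and $Q$ is a limit polynomial of degree at most $s-1$ on $\Hom(Y,\bV)$, then $\int h\,e(a+Q)\,d\mu=0$.
\end{nclaim}
\begin{proof}[Proof of Claim]
\renewcommand{\qedsymbol}{}
Let $\widetilde Y=Y_0\oplus U\oplus U$. Define $\alpha_1,\alpha_2:Y\to\widetilde Y$ and $\rho:\widetilde Y\to Y$ by
\[
\alpha_1(y,u)=(y,u,0),\qquad\alpha_2(y,u)=(y,0,u),\qquad\rho(y,u_1,u_2)=(y,u_1),
\]
and put $b=(\alpha_1)_*a-(\alpha_2)_*a$. Since $\rho\alpha_1$ is the identity and $\rho\alpha_2=\pi$, we have $\rho_*b=a-\pi_*a=a$. Hence $b\notin N_s(\widetilde Y)$ by \eqref{eq:functor}.

By (L2) and (L3), $h$ agrees almost everywhere with a limit of $1$-bounded functions of $A|_{Y_0}$. In each finite space $\Hom(Y,V_k)$, apply the Cauchy--Schwarz inequality to eliminate this function, duplicating the variable $A|_U$. In the limit we obtain
\[
\Big|\int h\,e(a+Q)\,d\mu\Big|^2\le\int_{\Hom(\widetilde Y,\bV)}e\big(b(C)+Q(C\alpha_1)-Q(C\alpha_2)\big)\,d\mu(C).
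\]
The right-hand side is zero by Lemma \ref{lem:dichotomy}, which proves the claim.
\end{proof}

Let $u_s(A)$ be the indicator of the event that $\tau_j(A)=\tau_j(A_0)$ for all $1\le j\le s$, so that $u_0=1$. Suppose that $h(A)=1$. Then $P(A\pi\iota)=P(A_0\pi\iota)$ for every symbol $[P,\iota]$ of $M_s(Y)$. As $[P,\iota]-[P,\pi\iota]\in K_s$, it follows that $\tau_s(A)=\tau_s(A_0)$ if and only if $a(A)=a(A_0)$ for all $a\in K_s$. Orthogonality of the characters of $K_s$ now gives
\begin{equation}\label{eq:expand}
\int hu_s\,d\mu=\E_{a\in K_s}\int h(A)\,u_{s-1}(A)\,e\big(a(A)-a(A_0)\big)\,d\mu(A).
\end{equation}

If $a\in N_s(Y)$, then the inner integral equals $\int hu_{s-1}\,d\mu$ by Lemma \ref{lem:reducible}. If $a\notin N_s(Y)$, then it vanishes by the claim, because
\[
u_{s-1}(A)=\prod_{j=1}^{s-1}\ \E_{a'\in M_j(Y)}e\big(a'(A)-a'(A_0)\big)
\]
is a finite linear combination of functions $e(Q)$ with $Q$ of degree at most $s-1$. Using \eqref{eq:expand} for $s=d,\dots,1$ in turn, we conclude that
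\[
\int hu_d\,d\mu=c\int h\,d\mu,\qquad\text{where}\quad c=\prod_{s=1}^d\frac{\abs{K_s\cap N_s(Y)}}{\abs{K_s}}>0.
\]
This is the required identity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:embedding}]
For a point $v$ of $V_n$ or of $\bV$, let $\theta(v)$ be the type of the linear map on $\F$ that sends $1$ to $v$. The function $\theta$ takes values in a fixed finite set. Write $\bV_t=\{v\in\bV:\theta(v)=t\}$. By (L1), almost all $n$ belong to $I$ and satisfy
\begin{equation}\label{eq:atoms}
\abs{\{y\in V_n:\theta(y)=t\}}\le2\mu(\bV_t)\abs{V_n}\qquad\text{whenever }\mu(\bV_t)>0.
\end{equation}
Fix such an $n$. Take $Y=V_n$, let $A_0$ be the identity map of $V_n$, and put
\[
\Omega=\{A\in\Hom(V_n,\bV):\tau(A)=\tau(A_0)\}.
\]
Property (i) follows from the choice of $\cP_d$. Lemma \ref{lem:equi} with $Y_0=\{0\}$ shows that $\mu(\Omega)>0$, since all polynomials vanish at the origin.

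Now let $y\ne0$. Take $Y_0=\langle y\rangle$, and identify $\Hom(Y_0,\bV)$ with $\bV$ by evaluation at $y$. Lemma \ref{lem:equi} gives a $c>0$ such that
\[
\mu\{A\in\Omega:Ay\in E\}=c\,\mu(E\cap\bV_{\theta(y)})
\]
for all measurable $E\subseteq\bV$. The case $E=\bV$ shows that $\mu(\bV_{\theta(y)})>0$. Dividing by that case, we obtain
\[
\mu(Ay\in E\mid A\in\Omega)=\frac{\mu(E\cap\bV_{\theta(y)})}{\mu(\bV_{\theta(y)})}.
\]
By \eqref{eq:atoms}, the sum of these quantities over $y\neq0$ is at most $2\abs{V_n}\sum_t\mu(E\cap\bV_t)=2\mu(E)\abs{V_n}$, which is (ii).
\end{proof}

We can now pass from polynomials to colourings. Given a sequence $\phi_k:V_k\to[r]$, call a colouring $\psi:Y\to[r]$ \emph{frequent} if
\[
\lim_{k\to\omega}\ \mathbb{P}_{A\in\Hom(Y,V_k)}(\phi_k\circ A=\psi)>0.
\]

\begin{prop}[Approximation by frequent colourings]\label{prop:frequent}
Let $\phi_n:V_n\to[r]$ be any sequence of colourings, and let $\epsilon>0$. For almost all $n$, the colouring $\phi_n$ is $\epsilon$-close to a frequent colouring of $V_n$.
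\end{prop}
\begin{proof}
As in the projectivisation step of \cite{TiZ}, we record the colours of all non-zero multiples of a point together. Put $\Sigma=[r]^{\F^\times}$ and $\Phi_n(v)=(\phi_n(cv))_{c\in\F^\times}\in\Sigma$, and let $\Phi=\lim_\omega\Phi_n$. Let $\cZ$ be the $\sigma$-algebra on $\bV$ generated by the limit polynomials of all degrees. For $\sigma\in\Sigma$ set
\[
F_\sigma=\mathbb{E}(\one_{\Phi=\sigma}\mid\cZ),
\]
choosing versions that are non-negative and sum to $1$ everywhere.

\begin{nclaim}
Let $R$ be a set of non-zero, pairwise non-proportional vectors in some $Y$, and let $\sigma_y\in\Sigma$ for $y\in R$. Then
\begin{equation}\label{eq:count}
\int\prod_{y\in R}\one_{\Phi=\sigma_y}(Ay)\,d\mu(A)=\int\prod_{y\in R}F_{\sigma_y}(Ay)\,d\mu(A).
\end{equation}
\end{nclaim}
\begin{proof}[Proof of Claim]
\renewcommand{\qedsymbol}{}
By telescoping, it is enough to show that $\int\prod_{y\in R}f_y(Ay)\,d\mu=0$ when the $f_y$ take values in $[-1,1]$ and one of them, say $f$, has $\mathbb{E}(f\mid\cZ)=0$. By (L2) and (L3) we may assume that each of these functions is a limit, and in particular that $f=\lim_\omega f_k$. If the integral were non-zero, Lemma \ref{lem:counting} would give $\lim_\omega\norm{f_k}_{U^{\abs{R}}}>0$. Theorem \ref{thm:inverse}(i) would then produce a limit polynomial $P$ with $\int f\,e(-P)\,d\mu\ne0$. This is impossible, as $P$ is $\cZ$-measurable.
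\end{proof}

Let $S(v)=\{\sigma:F_\sigma(v)>0\}$. This set is never empty, and $\Phi(v)\in S(v)$ for almost every $v$. Put $\eta=\epsilon/3q$. Since $S$ is $\cZ$-measurable and takes finitely many values, there are a finite tuple $B$ of limit polynomials and a set-valued function $\Gamma$ such that
\[
E=\{v\in\bV:S(v)\ne\Gamma(B(v))\}
\]
has measure less than $\eta$. Consequently, almost all $n$ have the following properties:
\begin{enumerate}[label=(\alph*)]
\item $\Phi_n(y)\in\Gamma(B(y))$ for all but at most $\eta\abs{V_n}$ points $y\in V_n$;
\item $\phi_n(0)=\lim_{k\to\omega}\phi_k(0)$;
\item there is a set $\Omega\subseteq\Hom(V_n,\bV)$ as in Proposition \ref{prop:embedding}.
\end{enumerate}
Fix such an $n$, and let $R$ contain one non-zero vector from each one-dimensional subspace of $V_n$.

By Proposition \ref{prop:embedding}(ii), the maps $A\in\Omega$ that send at most $2\eta\abs{V_n}$ points of $R$ into $E$ form a set of positive measure. For each such $A$, property (a) and Proposition \ref{prop:embedding}(i) show that $\Phi_n(y)\in S(Ay)$ for all but at most $3\eta\abs{V_n}$ points $y\in R$. Hence there is a tuple $(\sigma_y)_{y\in R}$ which differs from $(\Phi_n(y))_{y\in R}$ in at most $3\eta\abs{V_n}$ places and has $\sigma_y\in S(Ay)$ for \emph{all} $y\in R$. There are finitely many tuples, so one of them serves for a set of $A$ of positive measure. For this tuple the right-hand side of \eqref{eq:count} is positive.

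Define $\psi:V_n\to[r]$ by $\psi(0)=\phi_n(0)$ and $\psi(cy)=\sigma_y(c)$ for $y\in R$ and $c\in\F^\times$. Then $\psi$ differs from $\phi_n$ in at most $3\eta q\abs{V_n}=\epsilon\abs{V_n}$ places. By (b) and (L1), the left-hand side of \eqref{eq:count} equals $\lim_{k\to\omega}\mathbb{P}(\phi_k\circ A=\psi)$, so $\psi$ is frequent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
There are only countably many patterns, so we may list the members of $\fF$ as $\cH_1,\cH_2,\dots$, with repetitions if necessary. Suppose that the theorem fails for some $\epsilon$. Then for each $n$ there is a colouring $\phi_n:V_n\to[r]$ with $\Lambda_{\cH_i}(\phi_n)\le1/n$ for all $i\le n$, such that every colouring $\epsilon$-close to $\phi_n$ has a generic instance of a member of $\fF$.

By Proposition \ref{prop:frequent}, some $\phi_n$ is $\epsilon$-close to a frequent colouring $\psi$. Let $\underline{x}\in V_n^\ell$ be a generic instance of some $\cH_i$ under $\psi$. For uniformly random $A\in\Hom(V_n,V_k)$, the tuple $(Ax_1,\dots,Ax_\ell)$ is uniform on $V_k^\ell$. It is an instance of $\cH_i$ under $\phi_k$ whenever $\phi_k\circ A=\psi$. Therefore $\lim_{k\to\omega}\Lambda_{\cH_i}(\phi_k)>0$, which is a contradiction.
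\end{proof}

\section{Proof of Theorems \ref{thm:main}, \ref{thm:general} and \ref{thm:criterion}}\label{sec:transfer}

We now carry out Steps 2 and 3 of Section \ref{sec:overview}. Throughout this section, $\fF$ is a fixed family of patterns whose forms are non-zero, and an instance means an instance of a member of $\fF$.

\begin{prop}[Descending from a blow-up]\label{prop:descent}
Let $V\ne\{0\}$, $\phi:V\to[r]$ and $\epsilon>0$. Suppose that every blow-up $\phi^{(N)}$ is $\epsilon$-close to a colouring with no generic instances. Then there is a stably $\fF$-free pair $(\psi,\kappa)$ on $V$ such that $\psi(x)\ne\phi(x)$ for at most $\epsilon\abs{V}$ points $x\ne0$.
\end{prop}
\begin{proof}
Call $\psi:V\setminus\{0\}\to[r]$ \emph{good} if it differs from $\phi$ in at most $\epsilon\abs{V}$ places. It suffices to find, for each $M$, a good $\psi$ and a map $\kappa$ such that $[\psi,\kappa]_M$ has no generic instances. Indeed, one of the finitely many pairs $(\psi,\kappa)$ then occurs for infinitely many $M$. That pair works for all $M$, because $[\psi,\kappa]_M$ is the restriction of $[\psi,\kappa]_{M+1}$ to the points whose last coordinate is zero.

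Fix $M$, let $M'$ be given by Lemma \ref{lem:canonical}, and let $N$ be large. Let $G:V\times\F^N\to[r]$ be $\epsilon$-close to $\phi^{(N)}$ and have no generic instances. For $T\in\Hom(V,\F^N)$, define
\[
\psi_T(x)=G(x,Tx)\qquad(x\ne0).
\]
If $T$ is uniformly random and $x\neq0$, then $Tx$ is uniform on $\F^N$. So the expected number of $x\ne0$ with $\psi_T(x)\ne\phi(x)$ is at most $\epsilon\abs{V}$. By Markov's inequality, $\psi_T$ is good with probability at least
\[
\gamma=1-\frac{\epsilon\abs{V}}{\lfloor\epsilon\abs{V}\rfloor+1}>0.
\]
Hence there is a good $\psi$ for which $\mathcal{T}=\{T:\psi_T=\psi\}$ has density at least $\gamma r^{-\abs{V}}$. This bound does not depend on $N$.

Regard $T$ as a word of length $N$ whose letters are its coordinate functionals, which lie in the dual space $V^*$. When $N$ is large enough, Theorem \ref{thm:dhj} gives an $M'$-dimensional combinatorial subspace inside $\mathcal{T}$. Let $W\leqslant\F^N$ be spanned by the indicator vectors of the corresponding sets $J_1,\dots,J_{M'}$. Then $\dim W=M'$, and the combinatorial subspace has the form $T_0+\Hom(V,W)$. For any $x\ne0$ and $w\in W$, some element of $\Hom(V,W)$ sends $x$ to $w$. Therefore
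\begin{equation}\label{eq:fibres}
G(x,T_0x+w)=\psi(x)\qquad\text{for all }x\ne0\text{ and }w\in W.
\end{equation}

Apply Lemma \ref{lem:canonical} to the colouring $w\mapsto G(0,w)$ of $W\setminus\{0\}$, obtaining $\beta:\F^M\to W$ and $\kappa$. Together with \eqref{eq:fibres}, this gives
\[
[\psi,\kappa]_M(x,w)=G(x,T_0x+\beta w)\qquad\text{for all }(x,w)\ne(0,0).
\]
The map $(x,w)\mapsto(x,T_0x+\beta w)$ is linear and injective. It would therefore send a generic instance under $[\psi,\kappa]_M$ to a generic instance under $G$, so there are none.
\end{proof}

\begin{lemma}[Recolouring]\label{lem:recolour}
For every $0<\epsilon\le1$ there are a finite $\fF_0\subseteq\fF$ and a $\delta>0$ such that every $(\fF_0,\delta)$-sparse colouring $\phi:V\to[r]$ satisfies one of the following:
\begin{enumerate}[label=(\roman*)]
\item $\phi$ is $\fF$-free;
\item there is a stably $\fF$-free pair $(\psi,\kappa)$ on $V$ such that $\psi$ is $\epsilon$-close to $\phi$ for every choice of $\psi(0)$.
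\end{enumerate}
For a finite family of complexity 1, one may take $\fF_0$ and $\delta$ as in the second part of Theorem \ref{thm:general}.
\end{lemma}
\begin{proof}
Take $\fF_0$ and $\delta$ from Theorem \ref{thm:generic} with parameter $\epsilon/2$. For a finite family of complexity 1, take instead $\fF_0=\fF$ and $\delta=\delta_{FTZ}(\epsilon/2,\fF)$. These satisfy the same conclusion by Theorem \ref{thm:ftz}, since no form vanishes at a generic tuple.

Up to isomorphism, there are finitely many colourings of spaces with $\abs{V}<2/\epsilon$. For each one that is not $\fF$-free, add to $\fF_0$ a member of $\fF$ of which it has an instance. Then replace $\delta$ by $\min(\delta,(\epsilon/2)^\ell)$, where $\ell$ bounds the number of variables in the members of $\fF_0$. When $\abs{V}<2/\epsilon$, a single instance of a member of $\fF_0$ gives density greater than $\delta$, so (i) holds.

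Now suppose that $\abs{V}\ge2/\epsilon$. Each blow-up of $\phi$ has the same densities as $\phi$, and is therefore $\epsilon/2$-close to a colouring with no generic instances. Apply Proposition \ref{prop:descent} with $\epsilon/2$. Counting the origin, the resulting $\psi$ differs from $\phi$ in at most $\epsilon\abs{V}/2+1\le\epsilon\abs{V}$ places, so (ii) holds.
\end{proof}

It remains to choose the colour of the origin. This is the only point at which partition regularity enters.

\begin{proof}[Proof of Theorems \ref{thm:general} and \ref{thm:main}]
Apply Lemma \ref{lem:recolour}. In case (i) no recolouring is needed. In case (ii), put $\psi(0)=\kappa(1)$. Suppose that $\underline{x}\in V^\ell$ is a non-exceptional instance of $(\cL,\cX)\in\fF$ under $\psi$, and let $J=\{j:L_j(\underline{x})=0\}$. By Lemma \ref{lem:rado}, there are $M$ and linearly independent $w_1,\dots,w_\ell\in\F^M$ such that $L_j(\underline{w})\neq0$ and $\lead(L_j(\underline{w}))=1$ for all $j\in J$. The vectors $z_i=(x_i,w_i)$ are linearly independent, and
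\[
[\psi,\kappa]_M(L_j(\underline{z}))=\begin{cases}\psi(L_j(\underline{x}))&\text{if }j\notin J,\\ \kappa(1)=\psi(L_j(\underline{x}))&\text{if }j\in J.\end{cases}
\]
Thus $\underline{z}$ is a generic instance under $[\psi,\kappa]_M$, although $(\psi,\kappa)$ is stably $\fF$-free. This contradiction proves Theorem \ref{thm:general}.

Every subsystem of a partition-regular system is partition-regular. Such a system therefore has no exceptional tuples, and Theorem \ref{thm:main} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The condition is sufficient by Lemma \ref{lem:recolour}. Conversely, suppose that $\fF$ admits complete removal, and let $(\psi,\kappa)$ be stably $\fF$-free on $V$. Take the $\fF_0$ and $\delta$ that correspond to $\epsilon=1/(2\abs{V})$. Extend $[\psi,\kappa]_M$ arbitrarily to the origin. All its instances are non-generic, so it is $(\fF_0,\delta)$-sparse when $M$ is large. It is then $\epsilon$-close to an $\fF$-free colouring $G$.

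For uniformly random $T\in\Hom(V,\F^M)$, the expected number of $x\ne0$ with $G(x,Tx)\ne\psi(x)$ is at most $\epsilon\abs{V}<1$. So for some $T$ the colouring $x\mapsto G(x,Tx)$ extends $\psi$. It is $\fF$-free, because the linear map $x\mapsto(x,Tx)$ would send any of its instances to an instance under $G$.

Finally, suppose that the patterns have at most $\ell$ variables. If $M\ge\ell$, a generic instance under $[\psi,\kappa]_M$ lies in $V\times W$ for some $\ell$-dimensional $W\leqslant\F^M$. By \eqref{eq:echelon} it gives a generic instance under $[\psi,\kappa]_\ell$. If $M<\ell$, the same follows by appending zeros. So only $M=\ell$ needs to be checked. If a stably $\fF$-free pair has no $\fF$-free extension, choose one instance for each of the $r$ values of $\psi(0)$. These instances span a subspace of dimension at most $r\ell$. The restriction of the pair to that subspace is still stably $\fF$-free and still has no $\fF$-free extension.
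\end{proof}

\section{Discussion}

The Ramsey-theoretic results in Section \ref{sec:transfer} affect only the auxiliary dimensions $M'$ and $N$, and contribute nothing to $\delta$. For a finite family in at most $\ell$ variables, any bound $\delta(\epsilon)$ for the removal of generic instances gives the bound $\min(\delta(\epsilon/2),(\epsilon/2)^\ell)$ in Theorems \ref{thm:main} and \ref{thm:general}. The two problems are therefore quantitatively equivalent up to this small loss. The proof of Theorem \ref{thm:generic} uses an ultrafilter, however, and we obtain no explicit bound beyond complexity 1.

Theorem \ref{thm:generic} also extends the testability of subspace-hereditary properties, conjectured in \cite{BGS} and proved for prime fields in \cite{TiZ}, to every finite field. Consider a property of $r$-colourings of vector spaces over $\F$ that is invariant under linear isomorphisms and inherited by subspaces. For each $\ell\ge1$, take the system of all $q^\ell$ forms in $\ell$ variables, and let $\cX$ list the colourings of $\F^\ell$ that lack the property. A colouring of a non-zero space with no generic instances of these patterns has the property. So if $\phi$ is not $\epsilon$-close to any colouring with the property, then one of the patterns with $\ell\le\ell_0(\epsilon)$ has density greater than $\delta(\epsilon)$. When $\dim V$ is large, the restriction of $\phi$ to a random $\ell_0$-dimensional subspace then lacks the property with probability at least $\delta/2$. Spaces of bounded dimension can be read in full, so this gives a test with one-sided error and a bounded number of queries.

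The argument relies on having a fixed finite field: polynomials of bounded degree take boundedly many values, and $V$ can be enlarged to $V\times\F^N$ within the same class of groups. It does not address the problem raised in \cite{FTZ} of induced removal in general abelian groups, such as cyclic groups of large prime order.

\appendix

\section{Proof of the counting lemma}

\begin{proof}[Proof of Lemma \ref{lem:counting}]
By symmetry, it is enough to bound the average by $\norm{f_1}_{U^m}$. We use induction on $m$. For $m=1$, the point $Ay_1$ is uniform on $V$, so the average has modulus $\norm{f_1}_{U^1}$.

For $m>1$, choose a linear functional $\lambda:Y\to\F$ with $\lambda(y_1)=1$ and $\lambda(y_m)=0$. For each $v\in V$, replacing $A$ by the map $y\mapsto Ay+\lambda(y)v$ preserves the uniform distribution and leaves $Ay_m$ unchanged. Averaging over $v$ and applying the Cauchy--Schwarz inequality gives
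\begin{align*}
\Big|\E_A\prod_{j=1}^mf_j(Ay_j)\Big|^2
&\le\E_A\Big|\E_{v\in V}\prod_{j<m}f_j\big(Ay_j+\lambda(y_j)v\big)\Big|^2\\
&=\E_{h\in V}\E_A\prod_{j<m}\big(\Delta_{\lambda(y_j)h}f_j\big)(Ay_j).
\end{align*}
By the induction hypothesis and H\"older's inequality, the last expression is at most
\[
\E_h\norm{\Delta_hf_1}_{U^{m-1}}\le\Big(\E_h\norm{\Delta_hf_1}_{U^{m-1}}^{2^{m-1}}\Big)^{1/2^{m-1}}=\norm{f_1}_{U^m}^2.\qedhere
\]
\end{proof}

\end{document}
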